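\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\alph*), font=\normalfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cone}[1]{\langle #1\rangle}

\begin{document}

\title{Smooth minimal models of toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth projective toric threefold is obtained from
$\PP^3$ or from a projective bundle by blowups and Atiyah flops,
without leaving the class of smooth projective toric threefolds.
This gives a complete list of the minimal ones.
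The analogous statement fails in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective toric threefold over an algebraically
closed field. A \emph{blowup} of $X$ will mean the blowup of a
torus-fixed point or of an invariant curve, and a \emph{blowdown} is the
inverse of a blowup. A \emph{flop} will mean the Atiyah flop of an
invariant curve with normal bundle $\OO(-1)\oplus\OO(-1)$.
We call $X$ \emph{basic} if it is $\PP^3$, a toric $\PP^2$-bundle over
$\PP^1$, or a toric $\PP^1$-bundle over a smooth projective toric
surface.

\smallskip
Every smooth projective toric surface can be blown down to $\PP^2$ or to
a Hirzebruch surface. The problem of finding such minimal models for
threefolds goes back to Miyake and Oda, who treated Picard number at
most five; see \cite[Section~1.7]{Oda}. Blowdowns alone do not lead to a
classification \cite{PS}. The toric minimal model program \cite{Reid}
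passes through singular varieties, and it may stop at a singular Mori
fibre space. Our main result is that flops are the only additional
operation needed.

\begin{theorem}\label{thm:smooth}
There is a sequence
\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_n
\]
of smooth projective toric threefolds in which every step is a flop or a
blowdown and $X_n$ is basic.
\end{theorem}

Call $X$ \emph{minimal} if it admits no sequence of flops followed by a
blowdown, within the class of smooth projective toric threefolds.

\begin{corollary}\label{cor:minimal}
The minimal smooth projective toric threefolds are exactly:
\begin{enumerate}
\item the projective space $\PP^3$;
\item the bundles $\PP(\OO\oplus\OO(a)\oplus\OO(b))$ over $\PP^1$ with
$0\le a\le b$ and $(a,b)\ne(0,1)$;
\item the bundles $\PP(\OO\oplus L)$ over a smooth projective toric
surface $S$, where $|L\cdot E|\ge 2$ for every $(-1)$-curve $E$,
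except when $S=\PP^2$ and $\deg L=\pm1$, or when $S$ is a Hirzebruch
surface and $L$ has degree $\pm1$ on the fibres of a ruling.
\end{enumerate}
\end{corollary}

The closest earlier work concerns the relative problem. Danilov
\cite{Danilov} studied toric birational morphisms of smooth threefolds
by means of economic resolutions of terminal points. Answering the toric
case of a question of Koll\'ar, Xie \cite[Theorem~1.1]{Xie} showed that
a projective toric birational morphism between smooth threefolds factors
into flops and blowdowns. There a smooth target is given in advance.
Theorem~\ref{thm:smooth} has to produce the target, and the new step is
to continue past singular Mori fibre spaces.

\smallskip
The proof requires us to allow singularities, so we prove a more general
statement. Each singular point of a simplicial terminal toric threefold
has a distinguished weighted blowup, the \emph{Kawamata blowup}, which
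is recalled in Section~\ref{sec:terminal}.

\begin{theorem}\label{thm:main}
Every projective simplicial terminal toric threefold can be transformed
into a basic threefold, through threefolds of the same kind, by a
sequence of Kawamata blowups, their inverses, and flops and blowdowns
that take place in the smooth loci.
\end{theorem}

\begin{remark}\label{rem:deduce}
Theorem~\ref{thm:main} implies Theorem~\ref{thm:smooth}. Replace each
threefold in the sequence by its resolution by iterated Kawamata
blowups, which is smooth and projective. The Kawamata blowups and their
inverses become isomorphisms, and the other steps remain flops and
blowdowns.
\end{remark}

\section{Terminal Fans}
\label{sec:terminal}

All of our arguments concern fans, so the ground field plays no role.
We refer to \cite{CLS} for general background.

\smallskip
Fix a lattice $N\cong\ZZ^3$. Unless stated otherwise, fans in
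$N_{\mathbb R}$ are complete and simplicial. We identify rays with their
primitive generators. A fan is \emph{projective} if it carries a
strictly convex piecewise linear function. Any star subdivision of a
projective fan, simplicial or not, is projective.

The \emph{index} of a cone $\cone{v_1,v_2,v_3}$ is
$|\det(v_1,v_2,v_3)|$. The cone is \emph{terminal} if each of its
lattice points $\sum c_iv_i$, other than $0$ and the $v_i$, has
$\sum c_i>1$. A fan is terminal if all of its maximal cones are. The
two-dimensional cones, or \emph{walls}, of a terminal fan are smooth.
We will make constant use of the terminal lemma; see \cite{White} and
\cite[Theorem~2.1]{FSTU}.

\begin{lemma}\label{lem:terminal}
A cone $\cone{v_1,v_2,v_3}$ of index $r>1$ is terminal if and only if
$N/\sum\ZZ v_i$ is generated by a vector $\frac1r\sum\alpha_iv_i$, where
the $\alpha_i$ are prime to $r$ and two of them sum to zero modulo $r$.
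In that case every generator has this form.
\end{lemma}

Equivalently, a cone of index $r>1$ is terminal if and only if, after
renumbering, there is a point $e\in N$ with
\begin{equation}\label{eq:kawamata}
re=v_1+av_2+(r-a)v_3,\qquad 0<a<r,\quad \gcd(a,r)=1 .
\end{equation}
This is the only lattice point of the cone whose coordinates sum to
$1+1/r$, and we call it the \emph{Kawamata point}. The star subdivision
at $e$ is the \emph{Kawamata blowup}. The three new cones have indices
$1$, $a$ and $r-a$, with $e,v_2,v_3$ a basis of $N$, and they are
terminal by Lemma~\ref{lem:terminal}. Repeated Kawamata blowups
therefore turn a terminal fan $\Sigma$ into a well-defined smooth fan
$\widehat\Sigma$. Let $\nu(\Sigma)$ be the number of rays of
$\widehat\Sigma$.

\smallskip
Suppose that $\cone{x,y,y'}$ and $\cone{x',y,y'}$ are adjacent cones of
a fan. The \emph{wall relation} is the linear relation among
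$x,x',y,y'$, scaled so that $x$ and $x'$ have positive coefficients. We
often move the terms with negative coefficients to the right-hand side.
If both $y$ and $y'$ are on the right, we may \emph{exchange} the wall
$\cone{y,y'}$ for $\cone{x,x'}$, replacing the two cones by
$\cone{x,x',y}$ and $\cone{x,x',y'}$.

Assume that $x',y,y'$ is a basis of $N$. The exchange is a flop if the
relation is $x+x'=y+y'$. We call it a \emph{flip of order $r$} if the
relation is one of
\begin{align}
x+rx'&=ay+(r-a)y', \label{eq:flipI}\\
x+rx'&=ay+y', \label{eq:flipII}
\end{align}
where $0<a<r$ and $\gcd(a,r)=1$. By Lemma~\ref{lem:terminal}, flips take
terminal fans to terminal fans.

\smallskip
The steps in Theorem~\ref{thm:main} are the following moves on terminal
fans.
\begin{itemize}
\item[(K)] A Kawamata blowup or its inverse.
\item[(F)] A flop.
\item[(B)] The inverse of the star subdivision at $u+v+w$, where
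$\cone{u,v,w}$ is a smooth cone, or at $u+v$, where $\cone{u,v}$ is a
wall between two smooth cones.
\end{itemize}
We write $\Sigma\succeq\Sigma'$ if these moves lead from $\Sigma$ to
$\Sigma'$ through projective terminal fans. We write
$\Sigma\succ\Sigma'$ if at least one of the moves is (B). The moves (K)
and (F) preserve $\nu$, so $\Sigma\succ\Sigma'$ implies
$\nu(\Sigma)>\nu(\Sigma')$.

\smallskip
Finally, we say that a fan is \emph{fibred} if it has one of the
following shapes.
\begin{itemize}
\item[(M1)] Its maximal cones are $\cone{\pm v,u_i,u_{i+1}}$, where the
images of $u_1,\dots,u_m$ in $N/\ZZ v$ span the rays of a complete
two-dimensional fan, in cyclic order.
\item[(M2)] Its maximal cones are $\cone{u,w_i,w_j}$ and
$\cone{u',w_i,w_j}$ for $0\le i<j\le2$, where $w_0+w_1+w_2=0$.
\item[(M3)] It has four rays.
\end{itemize}
Fibred fans are projective. For (M1) and (M2), pull back a strictly
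convex function from the quotient fan and slightly increase its value on
the ray $v$ or $w_0$. The smooth fibred fans are exactly the fans of
basic threefolds.

\smallskip
The wall relations of a projective fan generate its Mori cone. A
relation is \emph{$K$-negative} if the sum of its coefficients is
positive. Since the anticanonical divisor is effective and nonzero,
there is always a $K$-negative extremal ray. We collect the known
description of such rays.

\begin{proposition}\label{prop:extremal}
Given a $K$-negative extremal ray of a projective terminal fan $\Sigma$,
one of the following holds.
\begin{enumerate}
\item The ray defines a small contraction, and its relation is that of
a flip \eqref{eq:flipI} or \eqref{eq:flipII}.
\item The ray contracts a divisor to a curve by a move \textup{(B)}.
\item The ray contracts a divisor to a point by the inverse of a
Kawamata blowup.
\item The ray contracts a divisor to a point by the inverse of the star
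subdivision of a smooth cone $\cone{v_1,v_2,v_3}$ at $v_1+av_2+bv_3$,
where $a$ and $b$ are positive and coprime.
\item The ray defines a fibration and $\Sigma$ is fibred.
\end{enumerate}
In the first four cases the resulting fan $\Sigma'$ is projective and
terminal. If the relation has exactly two positive coefficients, then
\textup{(a)} or \textup{(b)} holds, or $\Sigma$ has shape \textup{(M1)}.
\end{proposition}

\begin{proof}
The structure of extremal contractions is given in \cite{Reid}.
Divisorial contractions and flips yield projective simplicial terminal
fans, and the nontrivial fibres have dimension one less than the number
of positive coefficients. The small contractions are classified in
\cite[Theorem~3.1]{FSTU}, which is (a). A fibration has shape (M1), (M2)
or (M3), according to the dimension of its fibres. In (M2) the relation
is $w_0+w_1+w_2=0$ because walls are smooth.

In the divisorial case, $\Sigma$ is the star subdivision of $\Sigma'$ at
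a point $e$. Suppose that $e$ lies in a wall $\cone{u,v}$. Then $e=u+v$,
because the walls of both fans are smooth. If a cone adjacent to this
wall were singular, its Kawamata point would have coordinate sum at most
$1$ in $\Sigma$. This is impossible, so (b) holds. If $e$ is interior to
a singular cone, then it is the Kawamata point by
\cite[Theorem~5]{Kawamata}, which is (c).

It remains to consider $e=av_1+bv_2+cv_3$ in a smooth cone, with
$1\le a\le b\le c$. We may assume that $c>1$. Lemma~\ref{lem:terminal}
for $\cone{v_1,v_2,e}$ shows that $a$ and $b$ are prime to $c$, and that
$a=1$ or $a+b=c$. If $a>1$, then $a$ and $b$ are coprime, so $b>a>1$. No
two of $1,-a,-a$ then sum to zero modulo $b$, and $\cone{v_1,v_3,e}$ is
not terminal. Thus $a=1$, and (d) holds.
\end{proof}

\section{Flips and Weighted Blowups}
\label{sec:birational}

This section expresses cases (a) and (d) of
Proposition~\ref{prop:extremal} in terms of our three moves.
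Decompositions of this kind underlie \cite{Danilov} and \cite{Xie}, and
we claim no originality for them. We give short proofs that keep track
of projectivity. They follow the method of Chen and Hacon \cite{CH},
which is to blow up a singular point and run a two-ray game; see also
\cite{Chen}.

\begin{lemma}\label{lem:merge}
Let $\Sigma$ and $\Sigma'$ be projective fans that differ by the
exchange of $\cone{y,y'}$ for $\cone{x,x'}$. Then the non-simplicial fan
$\overline\Sigma$, obtained by merging the two cones into
$\cone{x,x',y,y'}$, is projective.
\end{lemma}

\begin{proof}
Let $\phi$ and $\phi'$ be strictly convex functions on $\Sigma$ and
$\Sigma'$. Substituting their values on the rays into the wall relation
gives numbers of opposite signs. So for some $0<t<1$, the values of
$(1-t)\phi+t\phi'$ on the rays extend to a function $h$ that is linear
on the cones of $\overline\Sigma$. Every wall of $\overline\Sigma$
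bounds a maximal cone $\tau$ common to $\Sigma$ and $\Sigma'$. On each
ray outside $\tau$, both $\phi$ and $\phi'$ exceed the linear extensions
of their restrictions to $\tau$. The same then holds for $h$, so $h$ is
strictly convex across every wall.
\end{proof}

\begin{proposition}\label{prop:flip}
If $\Sigma$ and $\Sigma'$ are projective terminal fans and $\Sigma'$ is
obtained from $\Sigma$ by a flip, then $\Sigma\succ\Sigma'$.
\end{proposition}

\begin{proof}
We use induction on the order $r$. The cone $\cone{x,y,y'}$ has index
$r$; let $e$ be its Kawamata point. Let $\Sigma_1$, $\Sigma_2$ and
$\Sigma_3$ be the star subdivisions at $e$ of $\Sigma$,
$\overline\Sigma$ and $\Sigma'$. They are projective by
Lemma~\ref{lem:merge}. We have $\Sigma\succeq\Sigma_1$, and $\Sigma_2$
is obtained from $\Sigma_1$ by exchanging $\cone{y,y'}$ for
$\cone{e,x'}$.

\smallskip
Suppose that the relation is \eqref{eq:flipI}. Put $b=r-a$, and assume
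by symmetry that $a\le b$. Since $r(y+y'-x')=x+by+ay'$, we have
$e=y+y'-x'$. Thus $\Sigma_2$ is a flop of $\Sigma_1$. If $a=b=1$, then
$e=x+x'$, and a move (B) takes $\Sigma_2$ to $\Sigma'$. Otherwise $a<b$,
and
\[
x+bx'=ae+(b-a)y',\qquad be=x+ax'+(b-a)y .
\]
As $x',e,y'$ is a basis, the first equation shows that $\Sigma_3$ is
obtained from $\Sigma_2$ by a flip of order $b<r$. The second shows that
$e$ is the Kawamata point of the cone $\cone{x,x',y}$, which has index
$b$. Hence $\Sigma_2\succ\Sigma_3\succeq\Sigma'$.

\smallskip
Suppose that the relation is \eqref{eq:flipII}. Choose integers $p$ and
$q$ with $ap-rq=1$, $0<p<r$ and $0\le q<a$. Then $e=x+px'-qy$, because
\[
r(x+px'-qy)=y+(r-p)x+py' .
\]
The relation of the wall $\cone{y,y'}$ in $\Sigma_1$ is
\[
e+(r-p)x'=(a-q)y+y' .
\]
The integers $a-q$ and $r-p$ are coprime, since $(a-q)p-(r-p)q=1$.
Moreover $a-q\le r-p$, since $r(a-q)=a(r-p)+1$. So $\Sigma_2$ is
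obtained from $\Sigma_1$ by a flop or by a flip of order $r-p$, and
$\Sigma_1\succeq\Sigma_2$.

If $q=0$, then $a=p=1$ and $e=x+x'$, and a move (B) takes $\Sigma_2$ to
$\Sigma'$. Otherwise $0<q<p$, and
\[
x+px'=qy+e,\qquad ae=x'+(a-q)x+qy' .
\]
As $x',y,e$ is a basis, the first equation shows that $\Sigma_3$ is
obtained from $\Sigma_2$ by a flip of order $p<r$. The second shows that
$e$ is the Kawamata point of the cone $\cone{x,x',y'}$, which has index
$a$. Again $\Sigma_2\succ\Sigma_3\succeq\Sigma'$.
\end{proof}

\begin{proposition}\label{prop:weighted}
Let $\cone{v_1,v_2,v_3}$ be a smooth cone of a projective terminal fan
$\Sigma'$. Let $\Sigma$ be the star subdivision at $e=v_1+av_2+bv_3$,
where $a$ and $b$ are positive and coprime. Then $\Sigma\succ\Sigma'$.
\end{proposition}

\begin{proof}
The fan $\Sigma$ is terminal by Lemma~\ref{lem:terminal}. We use
induction on $a+b$. The case $a=b=1$ is a move (B), so we may assume
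that $a<b$. Choose $p$ and $q$ with $bp-aq=1$, $0<p\le a$ and $0<q<b$,
and put $f=v_1+pv_2+qv_3$. Then
\[
bf=v_2+(b-q)v_1+qe,\qquad v_3+af=(a-p)v_1+pe .
\]
By the first equation, $f$ is the Kawamata point of $\cone{v_1,v_2,e}$
and $f,v_1,e$ is a basis. Let $\Sigma_1$ and $\Sigma_1'$ be the star
subdivisions of $\Sigma$ and $\Sigma'$ at $f$. We have
$\Sigma\succeq\Sigma_1$, and $\Sigma_1'\succ\Sigma'$ by induction.

If $p=a$, then $a=1$ and $e=f+v_3$, and a move (B) takes $\Sigma_1$ to
$\Sigma_1'$. If $p<a$, then the second equation defines a flip of the
wall $\cone{v_1,e}$ of $\Sigma_1$. Its result $\Sigma_2$ is the star
subdivision of the smooth cone $\cone{f,v_2,v_3}$ of $\Sigma_1'$ at
\[
e=f+(a-p)v_2+(b-q)v_3 .
\]
In particular, $\Sigma_2$ is projective. The new weights are coprime,
since $p(b-q)-q(a-p)=1$. Therefore $\Sigma_1\succ\Sigma_2$ by
Proposition~\ref{prop:flip}, and $\Sigma_2\succ\Sigma_1'$ by induction.
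\end{proof}

\section{Singular Mori Fibre Spaces}
\label{sec:fibred}

The minimal model program stops at a fibred fan. We now show that, when
this fan is singular, a well-chosen Kawamata blowup lets us go on. This
is how a Sarkisov link begins; see \cite{BBK} for toric links. What
matters here is that the next step is $K$-negative and is never the
inverse of another Kawamata blowup.

\begin{lemma}\label{lem:M1}
If $\Sigma$ is a singular terminal fan of shape \textup{(M1)}, then
$\Sigma\succ\Sigma'$ for some $\Sigma'$.
\end{lemma}

\begin{proof}
Choose cones $\cone{\pm v,u,u'}$ of index $r>1$, and let
$\frac1r(v+\alpha u+\beta u')$ generate $N$ modulo their rays. We claim
that $\alpha+\beta\equiv0\pmod r$. If not, Lemma~\ref{lem:terminal} for
$\cone{v,u,u'}$ lets us assume that $\alpha\equiv-1$, and so
$\beta\not\equiv1$. The same lemma for $\cone{-v,u,u'}$ then gives
$\alpha\equiv1$. Thus $r=2$, and $\alpha+\beta$ is even after all.

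It follows that the Kawamata point $e$ of $\cone{v,u,u'}$ satisfies
\[
(-v)+re=au+(r-a)u' .
\]
After the Kawamata blowup at $e$, this is the relation of the wall
$\cone{u,u'}$, and $e,u,u'$ is a basis. So it defines a flip
\eqref{eq:flipI}. The resulting fan $\Sigma'$ has shape (M1), with $e$
inserted between $u$ and $u'$. Hence it is projective, and
Proposition~\ref{prop:flip} applies.
\end{proof}

\begin{lemma}\label{lem:M2}
If $\Sigma$ is a singular terminal fan of shape \textup{(M2)}, then
$\Sigma\succ\Sigma'$ for some $\Sigma'$.
\end{lemma}

\begin{proof}
The rays of the three cones $\cone{u,w_i,w_j}$ generate the same
sublattice, which we may assume has index $r>1$. Let
$\frac1r(u+\sum\alpha_iw_i)$ generate the quotient. The residues
$\alpha_i\in\ZZ/r$ are defined up to adding a common constant. Let
$\{i,j,k\}=\{0,1,2\}$. By Lemma~\ref{lem:terminal} for the cone that
omits $w_k$, the differences $\alpha_i-\alpha_k$ and $\alpha_j-\alpha_k$
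are units, and
\begin{equation}\label{eq:alternative}
\alpha_i+\alpha_j=2\alpha_k
\qquad\text{or}\qquad
\alpha_k-1\in\{\alpha_i,\alpha_j\}.
\end{equation}
The three residues are distinct, so $r\ge3$.

We claim that $r=3$. If the first alternative holds for two indices $k$
and $l$, then $3(\alpha_k-\alpha_l)=0$, and the claim follows. Otherwise
the second alternative holds for two indices, so the residues are
consecutive, say $0,1,2$. Then \eqref{eq:alternative} for the residue
$0$ says that $3=0$ or $-1\in\{1,2\}$, and again $r=3$.

We may now take $(\alpha_0,\alpha_1,\alpha_2)=(0,1,2)$. Then
$e=\frac13(u+w_1+2w_2)$ is the Kawamata point of $\cone{u,w_1,w_2}$, and
$e,u,w_2$ is a basis. After the Kawamata blowup at $e$, the relation of
the wall $\cone{u,w_2}$ is
\[
w_0+3e=u+w_2 ,
\]
which defines a flip \eqref{eq:flipII}. The resulting fan $\Sigma'$ is
obtained from the fan of shape (M2) with $e$ in place of $u$ by the star
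subdivision at $u=w_1+2w_0+3e$. Hence it is projective, and
Proposition~\ref{prop:flip} applies.
\end{proof}

\begin{lemma}\label{lem:M3}
If $\Sigma$ is a singular terminal fan with four rays, then
$\Sigma\succ\Sigma'$ for some $\Sigma'$, or a Kawamata blowup of
$\Sigma$ is smooth and fibred.
\end{lemma}

\begin{proof}
Let $r_i$ be the index of the cone that omits the ray $v_i$, so that
$\sum_{i=0}^3r_iv_i=0$. Number the rays so that $r=r_0$ is the largest
index and the Kawamata point $e$ of $\cone{v_1,v_2,v_3}$ satisfies
\eqref{eq:kawamata}. Eliminating $v_1$ gives
\begin{equation}\label{eq:second}
v_0+r_1e=pv_2+qv_3,\qquad
p=\frac{r_1a-r_2}{r},\quad q=\frac{r_1(r-a)-r_3}{r}.
\end{equation}
Here $p$ and $q$ are integers, because $e,v_2,v_3$ is a basis. They
exceed $-1$ by the maximality of $r$, so they are nonnegative. Since
$p+q<r_1$, the relation \eqref{eq:second} is $K$-negative.

Let $\Sigma_1$ be the Kawamata blowup at $e$. Then \eqref{eq:second} is
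the relation of its wall $\cone{v_2,v_3}$, and we claim that it is
extremal. Every relation among the five rays can be written uniquely as
\[
s\bigl(v_1+av_2+(r-a)v_3-re\bigr)+t\bigl(v_0+r_1e-pv_2-qv_3\bigr)=0 ,
\]
where $s$ and $t$ are the coefficients of $v_1$ and $v_0$. The walls
containing $e$ have $s>0$ and $t=0$. The walls containing $v_0$ give the
relation $\sum r_iv_i=0$, so they have $s,t>0$. Each remaining wall has
$t>0$, and one of $v_1,v_2,v_3$ is absent from its relation. As
$p,q\ge0$, this forces $s\ge0$. Thus the Mori cone is the quadrant
$s,t\ge0$, which proves the claim.

The relation \eqref{eq:second} has exactly two positive coefficients. By
Proposition~\ref{prop:extremal}, it defines a flip or a move (B) with
projective result, or else $\Sigma_1$ has shape (M1). We conclude by
Proposition~\ref{prop:flip} and Lemma~\ref{lem:M1}.
\end{proof}

\section{Proof of the Main Theorem}

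It remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Sigma$ be a projective terminal fan. We must show that
$\Sigma\succeq\Sigma_0$ for some smooth fibred fan $\Sigma_0$. We use
induction on $\nu(\Sigma)$ and, for fixed $\nu(\Sigma)$, on the number
of rays of $\Sigma$. In particular, we are done as soon as
$\Sigma\succ\Sigma'$ for some $\Sigma'$.

Choose a $K$-negative extremal ray and apply
Proposition~\ref{prop:extremal}. In cases (a), (b) and (d) we have
$\Sigma\succ\Sigma'$, by Proposition~\ref{prop:flip}, by definition, and
by Proposition~\ref{prop:weighted}, respectively. In case (c) we have
$\Sigma\succeq\Sigma'$, where $\Sigma'$ has the same value of $\nu$ and
fewer rays. In case (e) the fan $\Sigma$ is fibred. If it is smooth,
there is nothing to prove. If it is singular, we apply
Lemma~\ref{lem:M1}, \ref{lem:M2} or~\ref{lem:M3}.
\end{proof}

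\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
By Theorem~\ref{thm:smooth}, a minimal threefold is connected by flops
to a minimal basic one. So it suffices to find the flops and blowdowns
of basic threefolds. A blowdown removes a ray which either has three
neighbours and is their sum, or has four neighbours and is the sum of
two opposite ones. Clearly $\PP^3$ has no flops or blowdowns.

The $\PP^2$-bundle with parameters $0\le a\le b$ has shape (M2), with
$u+u'=aw_1+bw_2$. It has a blowdown only when $u+u'$ is one of the
$w_i$. This is the case $(a,b)=(0,1)$, and the blowdown is $\PP^3$. It
has a flop only when $u+u'$ is the sum of two distinct $w_i$. This is
the case $(a,b)=(1,1)$, and the flop is again the bundle with parameters
$(1,1)$.

The bundle $\PP(\OO\oplus L)$ has shape (M1), with
\[
u_{i-1}+u_{i+1}=c_iu_i+d_iv,\qquad c_i=-E_i^2,\quad d_i=\pm L\cdot E_i ,
\]
where the $E_i$ are the invariant curves of $S$. The ray $u_i$ can be
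blown down exactly when $(c_i,d_i)=(1,0)$. A flop exists exactly when
$(c_i,d_i)=(1,\pm1)$ for some $i$. After this flop,
$u_i=u_{i-1}+u_{i+1}\mp v$ is the sum of its three neighbours and can be
blown down. In both cases the result has shape (M1), so all of the fans
involved are projective. Finally, one of the rays $\pm v$ can be blown
down exactly in the two exceptional cases listed in (c), and the result
is then $\PP^3$ or a $\PP^2$-bundle.
\end{proof}

\begin{remark}\label{rem:sharp}
The flops in Theorem~\ref{thm:smooth} cannot be omitted, and the theorem
does not extend to higher dimensions. For $d\ge3$, let $v_1,\dots,v_d$
be the standard basis of $\ZZ^d$, and consider the fan of orthants in
the lattice $\ZZ^d+\frac12\ZZ\sum v_i$. Subdivide each orthant at
$e_\epsilon=\frac12\sum\epsilon_iv_i$, where $\epsilon\in\{\pm1\}^d$.
The result is smooth and projective, and its wall relations are
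\[
\sum_i\epsilon_iv_i=2e_\epsilon
\qquad\text{and}\qquad
e_\epsilon+e_{\epsilon'}=\sum_{i\ne j}\epsilon_iv_i ,
\]
where $\epsilon$ and $\epsilon'$ differ only in position $j$. None of
these is the relation of a blowdown or of a projective bundle. For
$d=3$ the second relation is a flop. For $d\ge4$ no invariant curve is
$K$-trivial, so there are no toric flops of any kind.
\end{remark}

\begin{remark}
Theorem~\ref{thm:smooth} reduces questions about toric threefolds to
their behaviour under blowups and flops. For example, together with
\cite{Orlov} and \cite{BO}, it recovers the three-dimensional case of
Kawamata's theorem on full exceptional collections
\cite{KawamataToric}, without the use of stacks.

Bakhtary has conjectured that every smooth projective rational threefold
with $b_3=0$, and in particular every toric one, has a tilting bundle
\cite[Conjecture~8.3]{Bakhtary}. Basic threefolds have tilting bundles
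by \cite{HP} and the projective bundle formula, and blowups preserve
their existence by \cite[Theorem~1.1]{Bakhtary}. Hence the toric case of
the conjecture is equivalent to the statement that the existence of a
tilting bundle is preserved by a single flop between smooth projective
toric threefolds. We do not know whether this statement holds.
\end{remark}

\end{document}
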